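\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CA}{\mathcal A}\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}\newcommand{\CZ}{\mathcal Z}
\newcommand{\X}{\mathsf X}\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Higher order stabilization of refined BPS invariants]{Higher order stabilization of refined BPS invariants for del Pezzo surfaces}
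\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined BPS invariants of a local del Pezzo surface in an ample class $\beta$ obey a product formula in a range of degrees linear in $\beta$. We determine all corrections to this formula up to degree about $\beta^2/2$; they are generated by the invariants of smaller classes. The result holds on every del Pezzo surface for the invariants defined by stable pairs. It holds for those defined by the perverse filtration whenever the refined GV/PT correspondence does, in particular on the plane and the quadric. For the plane we obtain the refined formula predicted by Moreira, and show that our range is optimal for curves of even degree.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The ground field is $\BC$, and cohomology has rational coefficients.

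\subsection{Refined BPS invariants}
Let $S$ be a del Pezzo surface with canonical class $K$ and Picard number $\rho$. For a divisor class $\gamma$ we put $e(\gamma)=-K\cdot\gamma$ and $g(\gamma)=1+\frac12\gamma\cdot(\gamma+K)$. We write $\gamma\geq0$ if $\gamma$ is effective or zero.

If $|\gamma|$ contains a smooth connected curve, let $\mathcal L_\gamma$ be the local system formed by the first cohomology of the smooth members, and set
\[
n_\gamma^{i,j}=\dim H^{j-\dim|\gamma|}\big(|\gamma|,\mathrm{IC}(\wedge^i\mathcal L_\gamma)\big),\qquad F_\gamma=\sum_{i,j\geq 0} n_\gamma^{i,j}q^it^j.
\]
Otherwise set $F_\gamma=0$. These groups are summands of the cohomology of the moduli space $M_{\gamma,1}$ of stable one-dimensional sheaves, so they vanish for odd $i+j$ \cite{Be}. For ample $\beta$ and any $\chi$, the support theorem \cite{MS,Y1} identifies $n_\beta^{i,j}$ with $\dim\mathrm{Gr}^P_i\mathrm{IH}^{i+j}(M_{\beta,\chi})$, where $P$ is the perverse filtration.

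The main theorem of Pi--Shen--Si--Zhang \cite[Theorem 0.2]{PSSZ}, conjectured for $\BP^2$ in \cite{KPS}, says that $F_\beta$ agrees in low degrees with
\[
H=\frac1{(1-qt)^{\rho-1}}\prod_{i\geq0}\frac1{(1-(qt)^iq^2)(1-(qt)^{i+2})^\rho(1-(qt)^it^2)}.
\]
Their range grows linearly with $\beta$, whereas $\dim M_{\beta,\chi}=\beta^2+1$. We compute $F_\beta$ in a quadratic range, which contains about half of the degrees below the middle one.

\subsection{Stable pairs}
Put $w=q/t$. By \emph{degree} we mean total degree in $q,t$, that is, the exponent of $t$ in the variables $w,t$. We use the signed monomials
\[
\X^\gamma=(-t)^{-\gamma^2}w^{1-g(\gamma)}Q^\gamma,\qquad \X^\alpha\X^\gamma=(qt)^{\alpha\cdot\gamma}\X^{\alpha+\gamma},
\]
and the operation $\Exp(\sum c_uu)=\prod(1-u)^{-c_u}$, where $u$ runs over the monomials $w^at^bQ^\gamma$.

Let $P_{n,\gamma}$ be the projective moduli space of stable pairs on $\mathrm{Tot}(K)$ of class $\gamma$ and Euler characteristic $n$. It is open in the $(-1)$-shifted cotangent stack of the stack of pairs on $S$ \cite[Theorem 4.1.3]{To2}. Let $\varphi$ be its perverse sheaf of vanishing cycles for the cotangent orientation \cite{Ki}. In the manner of Choi--Katz--Klemm \cite{CKK}, define $F^{\rm PT}_\gamma$ by
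\begin{equation}\label{defZ}
\CZ:=\sum_{\gamma,n,m}\dim H^m(P_{n,\gamma},\varphi[-n])\,(-t)^mw^nQ^\gamma=\Exp\Big(\sum_{\gamma>0}\frac{F^{\rm PT}_\gamma\,\X^\gamma}{(1-w)(1-qt)}\Big).
\end{equation}
The refined Gopakumar--Vafa/Pandharipande--Thomas correspondence asserts that
\begin{equation}\tag{GV/PT}\label{GVPT}
F_\gamma^{\rm PT}=F_\gamma\quad\text{for all }\gamma>0.
\end{equation}

\begin{thm}[Zhao]\label{zhao}
The identity \eqref{GVPT} holds for $\BP^2$ and $\BP^1\times\BP^1$.
\end{thm}

This is the hypercohomology of \cite[Theorem 1.4]{Z1}. The revised title of that preprint announces the correspondence for local del Pezzo surfaces in general. We have consulted only the version treating these two surfaces, so we keep \eqref{GVPT} as an explicit hypothesis for the others.

\subsection{The corrected product formula}
Given either family $F_\gamma$ or $F_\gamma^{\rm PT}$, define $W_\gamma$ and $R_\gamma$ by
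\[
\sum_{\gamma\geq0}W_\gamma\X^\gamma=\Big(\sum_{\gamma\geq0}R_\gamma\X^\gamma\Big)^{-1}=\Exp\Big(\sum_{\gamma>0}\frac{1+w+\dots+w^{e(\gamma)-1}}{1-qt}\,F_\gamma\X^\gamma\Big).
\]
For ample $\beta$, put $c=1$ if $K^2\geq2$, and $c=\max\{1,e(\beta)/2\}$ if $K^2=1$.

\begin{thm}[Higher order stabilization]\label{main}
Let $\beta$ be an ample class on a del Pezzo surface $S$. For the family $F^{\rm PT}_\gamma$, the following identities hold in all degrees less than $\beta^2/2-c$:
\begin{align}
F_\beta&=H\cdot\sum_{\gamma\geq0,\ 2\gamma\cdot\beta<\beta^2}(qt)^{\gamma\cdot(\beta-\gamma)}R_\gamma,\label{main1}\\
H&=\sum_{\gamma\geq0,\ 2\gamma\cdot\beta<\beta^2}(qt)^{\gamma\cdot(\beta-\gamma)}W_\gamma F_{\beta-\gamma}.\label{main2}
\end{align}
Hence they hold for the invariants $n_\beta^{i,j}$ on $\BP^2$, on $\BP^1\times\BP^1$, and on every $S$ satisfying \eqref{GVPT}.
\end{thm}

The term $\gamma=0$ of \eqref{main1} is the product formula. The next terms show exactly where that formula stops being true.

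\begin{cor}\label{first}
Assume \eqref{GVPT}. Let $\kappa$ be the minimum of $\gamma\cdot(\beta-\gamma)$ over the classes $\gamma$ of smooth connected curves with $2\gamma\cdot\beta<\beta^2$. Suppose that $2\kappa<\beta^2/2-c$, as happens for all large multiples of an ample class. Then
\[
F_\beta=H-(qt)^\kappa\sum_\gamma(1+w+\dots+w^{e(\gamma)-1})+(\text{terms of degree}>2\kappa),
\]
where $\gamma$ runs over the classes attaining the minimum.
\end{cor}

The equality $P=C$ is now known in all degrees \cite[Theorem 1.2]{Z2}, so formulas for $n_\beta^{i,j}$ describe the Chern filtration as well.

\subsection{Moreira's conjectures for $\BP^2$}
We index classes on $\BP^2$ by their degree $d$. The product formula holds up to degree $2d-4$. Beyond this, formulas for the Betti numbers were proved up to degree $2d$ by Yuan \cite{Y2}, up to $4d-22$ by Guo--Wu \cite{GW}, and up to $6d-20$ by Wang--Yang \cite{WY}. In the appendix to \cite{GW}, Moreira conjectured a formula to all orders, phrased through Harder--Narasimhan types, together with a perverse refinement. The shape of \eqref{main2} is his prediction.

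\begin{thm}\label{plane}
Let $S=\BP^2$.
\begin{enumerate}
\item[(i)] For all $k\geq0$ and $d>k+1$, we have
\[
\sum_{a=0}^k(qt)^{a(d-a)}W_aF_{d-a}=H\quad\text{in degrees less than }2(k+1)(d-k-1).
\]
\item[(ii)] For even $d\geq4$, the identity \eqref{main1} holds in all degrees less than $d^2/2$ and fails in degree $d^2/2$.
\end{enumerate}
\end{thm}

Section \ref{s1} expresses $\CZ$ through nested Hilbert schemes. Section \ref{s2} shows that certain cones over these schemes have no compactly supported cohomology in low degrees, however many points they parametrize. The cones are singular, so this alone does not control their virtual Poincar\'e polynomials. In Section \ref{s3} we assemble them into a single moduli space whose vanishing cycle cohomology is almost pure, which turns the bound on degrees into a bound on weights.

\section{Stable pairs and vanishing cycles}\label{s1}

We use mixed Hodge modules \cite{Sa}, extended to algebraic spaces and stacks as in \cite{Tu}. For a graded mixed Hodge structure $V$, put $\pp(V)=\sum_{m,j}(-1)^m\dim\mathrm{Gr}^W_jV^m\,t^j$. We write $\pp(Y)$ for $\pp(H_c^*(Y))$.

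\subsection{Hyperbolic localization}
Let $\CN$ be a smooth stack of finite type with affine diagonal and a $\Gm$-action. Let $f$ be a homogeneous function on $\CN$ whose critical locus $Y$ is an algebraic space contained in $f^{-1}(0)$. We normalize nearby and vanishing cycles by the triangle
\begin{equation}\label{triangle}
\phi_f\to\BQ_{f^{-1}(0)}\to\psi_f,
\end{equation}
and write $\phi$ for the unipotent part of $\phi_f$. It is supported on $Y$, and its Verdier dual is $\phi(\dim\CN)[2\dim\CN]$.

Let $Y^0\xleftarrow{\,p\,}Y^+\xrightarrow{\,\eta\,}Y$ be the fixed locus and the attractor. For $y\in Y^0$, let $d^+$ be the number of positive weights on $T_y\CN$. Part (i) below is a variant of dimensional reduction.

\begin{lem}\label{hyp}
\begin{enumerate}
\item[(i)] If $f$ has weight $1$, then $p_!\eta^*\phi_f=p_!\eta^*\phi\simeq\BQ_{Y^0}(-d^+)[-2d^+]$.
\item[(ii)] If $f$ has weight $0$, then $p_!\eta^*\phi\simeq\phi^0(-d^+)[-2d^+]$, where $\phi^0$ is attached to the restriction of $f$ to the fixed stack $\CN^0$.
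\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is the commutation of hyperbolic localization with vanishing cycles \cite{Ri,De}.

For (i), each fixed point has an equivariant affine \'etale neighborhood in $\CN$ \cite{AHR}. The isomorphism below is compatible with \'etale maps, so we may assume that $\CN$ is affine. Let $p^\pm,\eta^\pm$ be the maps attached to its attractor $\CN^+$ and repeller $\CN^-$. Since $f$ has positive weight, it vanishes on $\CN^-$. The fiber $A_y$ of $p^+$ over $y\in Y^0$ is an affine space of dimension $d^+$ with positive weights. Hence $f|_{A_y}$ is linear, and it vanishes because $y$ is critical.

Let $j$ be the inclusion of $\{f\neq0\}$, and let $L$ be a complex rank one local system of finite order on $\BC^*$. The complex $j_*f^*L$ is equivariant for a finite cover of $\Gm$. Braden's theorem \cite{Br,Ri} gives
\[
p^+_!\eta^{+*}j_*f^*L\simeq p^-_*\eta^{-!}j_*f^*L=0.
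\]
On $f^{-1}(0)$, the complex $j_*f^*L$ is a shifted cone of $T-\zeta$ acting on $\psi_f\otimes\BC$. Here $T$ is the monodromy, and $\zeta$ runs over all roots of unity as $L$ varies. So the quasi-unipotent operator $T$ has no eigenvalue on $H_c^*(A_y,\psi_f)$, and this group is zero. The claim follows from \eqref{triangle} and the trace map of $p^+$.
\end{proof}

Suppose that $f$ has weight $1$ and that $Y^0=\bigsqcup Y_\tau^0$, with $d^+$ constant on each piece. Suppose also that the attractors $Y_\tau^+$ map homeomorphically to the successive differences of a finite filtration of $Y$ by closed subsets. Then Lemma \ref{hyp} gives a spectral sequence of mixed Hodge structures
\begin{equation}\label{ss}
\bigoplus_\tau H_c^{m-2d^+}(Y_\tau^0)(-d^+)\ \Longrightarrow\ H_c^m(Y,\phi)=H^m_c(Y,\phi_f).
\end{equation}

\begin{cor}\label{pure}
If $f$ has weight $1$ and $Y$ is projective with linearized action, then $H^m(Y,\phi)$ is pure of weight $m$.
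\end{cor}

\begin{proof}
The Bia\l ynicki-Birula decomposition gives \eqref{ss}, so the weights are at most $m$. Duality gives the opposite inequality.
\end{proof}

\subsection{Critical charts}
Let $\mathfrak M$ be an open substack of finite type in the derived stack of pairs $(G,s)$, where $G$ is a coherent sheaf on $S$ with $H^2(G)=0$ and $s\in H^0(G)$. It is quasi-smooth, and its tangent complex has class $R\Gamma(G)-R\Hom(G,G)$.

\begin{lem}\label{chart}
The stack $\mathfrak M$ is the derived zero locus of a section $\varsigma$ of a vector bundle $\CV$ on a smooth quotient stack $\mathfrak U$. For $o\in S$, the line bundle $(\det G)|_o$ extends to $\mathfrak U$.
\end{lem}

\begin{proof}
There is a full strong exceptional collection of bundles on $S$ whose sum $\mathcal T$ satisfies $\Ext^{>0}(\mathcal T,\mathcal T\otimes K^{-1})=0$ \cite{VdB,BS}. Its endomorphism algebra is directed and has global dimension $2$. After twisting $\mathcal T$ by a very negative line bundle, $\CO_S$ and all the sheaves $G$ correspond to modules. A pair is then a module over the one-point extension of this algebra by $\CO_S$, with the space $\BC$ at the new vertex.

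The extension has global dimension at most $3$, so its minimal model is a dg path algebra with arrows in degrees $0,-1,-2$. These give, respectively, a smooth stack of quiver representations, a section $\varsigma$ of a bundle $\CV_1$, and a map $\CV_1\to\CV_2$ killing $\varsigma$. By quasi-smoothness, this map is surjective on an open neighborhood $\mathfrak U$ of $\mathfrak M$. We take $\CV$ to be its kernel. Finally, the summands of $\mathcal T$ generate $K_0(S)$, so $(\det G)|_o$ is a product of powers of determinants of the tautological bundles.
\end{proof}

The section $\varsigma$ defines a function $f$ on the total space of $\CV^\vee$, of weight $1$ for the scaling action. Its critical locus is the shifted cotangent stack of $\mathfrak M$, and $\varphi=\phi_f[\dim\CV^\vee]$ \cite{Ki}.

The critical points that we use are given by maps $\theta:G\to G\otimes K$. At the fixed points we will have $G=\bigoplus_{j\geq0}G^j$ with $s\in H^0(G^0)$ and $\theta(G^j)\subset G^{j+1}\otimes K$, and the torus acts on $G^j$ with weight $-j$. A weight $u$ of $\CV$ gives the weight $1-u$ on the fiber of $\CV^\vee$. Hence $d^+-\rk\CV$ is the rank of the positive part of the tangent complex of $\mathfrak M$:
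\begin{equation}\label{index}
d^+=\rk\CV-\sum_{j>j'}\chi(G^j,G^{j'}).
\end{equation}

\subsection{Fixed loci}
A \emph{type} is a sequence $\tau=(\beta_a,k_a)_{a\geq1}$ in $\mathrm{Pic}(S)\times\mathbb Z_{\geq0}$ with almost all terms zero. Writing $D_a=\beta_a-\beta_{a+1}$, we require for $a\geq2$ that $D_a\geq0$, and that $k_a=0$ if $\beta_a=0$. Put
\[
|\tau|=\sum\beta_a,\qquad\|\tau\|=\sum\beta_a^2,\qquad n(\tau)=\sum\big(1-g(\beta_a)+k_a+(a-1)e(\beta_a)\big).
\]
The nested Hilbert scheme
\[
P_\tau=\Big\{(Z_a,[f_a])\in\prod_aS^{[k_a]}\times|D_a|\ :\ f_aI_{Z_{a+1}}\subset I_{Z_a}(D_a)\text{ for all }a\Big\}
\]
parametrizes chains of nonzero maps $\cdots\to E_2\to E_1$ up to scalars, where $E_a=I_{Z_a}(\beta_a)$. Its relation with fixed stable pairs is well known; compare \cite{GT}.

\begin{prop}\label{chains}
We have $\CZ=\sum_\tau(-t)^{-\|\tau\|}\,\pp(P_\tau)\,w^{n(\tau)}Q^{|\tau|}$.
\end{prop}

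\begin{proof}
On $P_{n,\gamma}$, the cotangent scaling is induced by the scaling of $\mathrm{Tot}(K)$. A fixed pair has $G^{a-1}=J_a\otimes K^{1-a}$, with maps $\CO_S\to J_1\to J_2\to\cdots$ making each $J_a$ a stable pair on $S$.

By \cite[Appendix B]{PT}, such a pair corresponds to a divisor $C_a$ and a finite subscheme $Z_a\subset C_a$, through $\mathcal Ext^1(J_a,\CO_S)=I_{Z_a}(C_a)/\CO_S$. By duality, a map of pairs $J_a\to J_{a+1}$ exists precisely when $I_{Z_{a+1}}(C_{a+1})\subset I_{Z_a}(C_a)$, and it is then unique. So the fixed locus of type $\tau$ has the same class as $P_\tau$ in the Grothendieck ring of varieties, and $\chi(G)=n(\tau)$.

Since $\chi(G^{a-1},G^{b-1})=-\beta_a\cdot\beta_b$, formula \eqref{index} gives $2d^+=2\rk\CV+\gamma^2-\|\tau\|$. Moreover $\dim\CV^\vee=2\rk\CV+\gamma^2+n$. We conclude by \eqref{ss} and Corollary \ref{pure}.
\end{proof}

\section{Nested Hilbert schemes}\label{s2}

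\subsection{A vanishing theorem}
Fix a type $\tau$ and nonzero sections $f_a\in H^0(D_a)$ for $a\geq2$. We allow the first map of the chain to vanish, and consider the cone
\[
\mathcal C=\Big\{(f_1,Z_1,Z_2,\dots)\in H^0(D_1)\times\prod_aS^{[k_a]}\ :\ f_aI_{Z_{a+1}}\subset I_{Z_a}(D_a)\text{ for all }a\Big\}.
\]

\begin{prop}\label{vanish}
For every smooth connected curve $B\subset S$, we have $H_c^m(\mathcal C)=0$ for $m<h^0(D_1-B)$.
\end{prop}

The bound does not depend on the lengths $k_a$. To prove it, we cut the Hilbert schemes into affine cells on which the number of equations equals the dimension.

\subsection{Cells and equations}
Let $A=\BC[x][[y]]$, and let $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$ be a partition. Let $\mathsf C_\lambda$ be the variety of ideals $I\subset A$ such that $M=A/I$ satisfies $\dim y^sM/y^{s+1}M=\lambda_s$ for all $s$. Let $\mathsf C_\lambda^0\subset\mathsf C_\lambda$ be the locus where $M$ is supported at the origin.

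These are the cells of Ellingsrud--Str\o mme \cite{ES}. Namely, $\mathsf C_\lambda$ is the Bia\l ynicki-Birula stratum of $(\BA^2)^{[|\lambda|]}$ over a component $\BA^{\lambda_0}$ of the locus of $y$-homogeneous ideals, and $\mathsf C^0_\lambda$ is its fiber over the monomial ideal. Both are smooth and affine, with
\begin{equation}\label{celldim}
\dim\mathsf C_\lambda=\dim M,\qquad\dim\mathsf C^0_\lambda=\dim yM.
\end{equation}

\begin{lem}\label{bundle}
Let $\epsilon\in\{0,1\}$. For $(I,J)\in\mathsf C_\lambda\times\mathsf C_\mu$ and $M=A/I$, the spaces
\[
\Hom^\epsilon(J,M)=\{u\in\Hom_A(J,M):u(J\cap y^sA)\subset y^{s+\epsilon}M\text{ for all }s\geq 0\}
\]
form a vector bundle of rank $\dim y^\epsilon M$.
\end{lem}

\begin{proof}
Each $(J\cap y^sA)/(J\cap y^{s+1}A)$ is a nonzero ideal of $\BC[x]$. Lift its monic generator to $g_s\in J$; locally on $\mathsf C_\mu$ this can be done algebraically. The $g_s$ form a topological $\BC[x]$-basis of $J$, and $yg_s=\sum_{s'>s}c_{ss'}(x)g_{s'}$. Recording $u_s=u(g_s)$ identifies $\Hom^\epsilon(J,M)$ with the kernel of
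\[
\bigoplus_{s\geq0}y^{s+\epsilon}M\to\bigoplus_{s\geq0}y^{s+\epsilon+1}M,\qquad(u_s)\mapsto\Big(yu_s-\sum_{s'>s}c_{ss'}u_{s'}\Big).
\]
This is a triangular map of vector bundles with surjective diagonal entries. So it is surjective, and its kernel has the stated rank.
\end{proof}

\subsection{Proof of Proposition \ref{vanish}}
We first choose $o\in B$ and partition $S\setminus\{o\}$ into affine lines. For $\BP^2$, take the fibers of the projection $U=S\setminus\{o\}\to\BP^1$.

Any other $S$ has a conic bundle structure $S\to\BP^1$. Choose $o$ away from the nodes of the fibers. There is a section $\Sigma$ through $o$, as one sees by contracting $S$ to a Hirzebruch surface away from $o$. Let $L_i$ be the components of singular fibers that meet $\Sigma$, and put $U=S\setminus(\Sigma\cup\bigcup L_i)$. The lines are the fibers of $U\to\BP^1$, the curves $L_i\setminus\Sigma$, and $\Sigma\setminus\{o\}$.

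The completion of $S$ along each line is isomorphic to $\mathrm{Spf}\,A$, and line bundles are trivial on it. At $o$ we take formal coordinates with $B=\{y=0\}$.

The vanishing of $H_c^m$ below a given degree passes from the strata of a filtration by closed subsets to the whole space. It also passes from the fibers of a morphism to its source. We apply this in three steps:
\begin{enumerate}
\item stratify $\mathcal C$ by the lengths of the parts of the $Z_a$ supported at $o$, on $U$, and on each remaining line;
\item fix the cycles on $\BP^1$ obtained by projecting the parts supported on $U$, so that only finitely many lines meet the $Z_a$;
\item fix the partition $\lambda$ of every $Z_a$ along each of these lines and at $o$.
\end{enumerate}
Now $(Z_a)_a$ ranges over a product $\mathsf C$ of cells $\mathsf C_\lambda$ along the lines and cells $\mathsf C^0_\lambda$ at $o$.

Along a line or at $o$, write $J=I_{Z_{a+1}}$, $I=I_{Z_a}$ and $M=A/I$. The $a$-th incidence condition says that multiplication by $f_a$, an element of $\Hom^0(J,M)$, vanishes. Along a line, this is the vanishing of a section of a bundle of rank $\dim M$.

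At $o$, we first impose that this element lies in $\Hom^1(J,M)$. This means $f_a(x,0)\cdot\mathrm{gr}J\subset\mathrm{gr}I$ for the $y$-adic filtration. The graded ideals are monomial, so the condition does not depend on the point of $\mathsf C$. For $a\geq2$, it either holds identically or makes the stratum empty. For $a=1$, it defines a linear subspace $V\subset H^0(D_1)$ containing $H^0(D_1-B)$. What remains at $o$ is the vanishing of a section of a bundle of rank $\dim yM$.

By \eqref{celldim}, each nonempty stratum is thus the zero locus of a section of a bundle of rank $\dim\mathsf C$ on the smooth affine variety $\mathsf C\times V$. On this locus $\BQ[\dim V]$ lies in ${}^pD^{\geq0}$, since restriction to a hypersurface lowers the perverse degree by at most one. Artin vanishing \cite[\S4.1]{BBD} gives $H_c^m=0$ for $m<\dim V$. \qed

\subsection{The choice of the curve}
Let $v(D)$ be the maximum of $h^0(D-B)$ over smooth connected curves $B$. On $\BP^2$ we have $v(D)=D(D+1)/2$ for $D>0$.

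\begin{lem}\label{curve}
Suppose that $D^2>0$ and that $D$ has positive degree against an ample class. Then $v(D)\geq D^2/2+1-e(D)/2$. If $K^2\geq2$, then $v(D)\geq D^2/2$.
\end{lem}

\begin{proof}
The first bound is Riemann--Roch for $D-B$, with $B\in|-K|$ smooth.

If $K^2\geq2$, then $-K$ is linearly equivalent to a sum of at least two smooth rational curves. This is clear on the quadric. On a blow-up of $\BP^2$ in at most seven points, distribute the points between a conic and a line. The Hodge index theorem gives $e(D)>0$, so one of these curves satisfies $D\cdot B\leq e(D)/2$. Therefore
\[
h^0(D-B)\geq\chi(D)-h^0(D|_B)\geq\big(1+\tfrac12D^2+\tfrac12e(D)\big)-\big(1+\tfrac12e(D)\big).\qedhere
\]
\end{proof}

\section{Higgs sheaves and weights}\label{s3}

\subsection{A recursion for stable pairs}
Fix the ample class $\beta$ and put $x(\alpha)=\alpha\cdot\beta/\beta^2$. A subscript $\alpha$ on a series denotes its part of class $\alpha$, including the factor $Q^\alpha$. G\"ottsche's formula gives, as observed in \cite[\S3.2]{PSSZ},
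\begin{equation}\label{theta}
\Theta_\alpha:=\frac{\X^\alpha}{1-t^2}\sum_k\pp(S^{[k]})w^k=\frac{H\,\X^\alpha}{(1-w)(1-qt)}.
\end{equation}
For a class $\alpha$ with $\frac12<x(\alpha)\leq1$, not necessarily effective, put
\[
\CD_\alpha=\CZ_\alpha-\sum_{\gamma\geq0,\ x(\alpha-\gamma)>1/2}w^{e(\gamma)}\,\Theta_{\alpha-\gamma}\,\CZ_\gamma.
\]
Call a type \emph{large} if $x(\beta_1)>\frac12$, and \emph{admissible} if it is large or $D_1\geq0$. Only finitely many admissible types have given $|\tau|$ and $n(\tau)$. Set $v(\tau)=v(D_1)$ if $\tau$ is large, and $v(\tau)=1$ otherwise.

\begin{prop}\label{recursion}
The coefficient of $w^nQ^\alpha$ in $\CD_\alpha$ has $t$-adic order at least
\[
\min\big\{v(\tau)-\|\tau\|\ :\ \tau\text{ admissible},\ |\tau|=\alpha,\ n(\tau)=n\big\}-1.
\]
\end{prop}

The proof enlarges the space of stable pairs by objects from which a rank one sheaf on $S$ splits off. Such objects govern the wall-crossing of Toda \cite{To1}. An unrefined recursion of similar shape for the plane was conjectured in \cite{WY}.

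\subsection{The moduli space}
Fix $\alpha$ and $n$, and let $r$ be a large integer. Consider quadruples $(G,s,\theta,\delta)$, where $G$ is a torsion-free sheaf of rank $r$ with
\[
\chi(G)=\sum_{j=0}^{r-1}\chi(K^{-j})+r\,e(\alpha)-n,
\]
and where $s\in H^0(G)$, $\theta:G\to G\otimes K$, and $\delta:\det G\xrightarrow{\sim}\CO_S(\alpha-\binom r2K)$. We require that $s,\theta s,\dots,\theta^{r-2}s$ be generically independent.

For $j<r$, let $G_j$ be the saturation of the subsheaf spanned by $s,\dots,\theta^{j-1}s$, and let $G_r=G$. Write
\[
G_{r-a+1}/G_{r-a}=E_a\otimes K^{a-r},\qquad E_a\simeq I_{Z_a}(\beta_a).
\]
Then $s$ and $\theta$ induce a chain $\CO_S\to E_r\to\dots\to E_1$. All maps but the last are nonzero, and the last is nonzero exactly when
\[
\Delta:=\delta(s\wedge\theta s\wedge\dots\wedge\theta^{r-1}s)\in H^0(\alpha)
\]
is nonzero. By Riemann--Roch, the resulting type has $|\tau|=\alpha$ and $n(\tau)=n$. Let $Y$ be the stack of those quadruples for which $\Delta\neq0$ or $\tau$ is large.

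For $j<r$, the cokernel of the injection $\bigoplus_{i<j}K^{-i}\to G$ is flat in families. Among its quotients of full rank, $G/G_j$ is the unique one with smallest Hilbert polynomial with respect to $\beta$. By properness of Quot schemes, these polynomials are lower semicontinuous. So largeness is an open condition, and the types stratify $Y$. For the same reason, the space of flat flags $G_\bullet$ of a given type maps to its stratum by a proper bijection.

A point of $Y$ has no nontrivial automorphism. This is clear if $\Delta\neq0$. Otherwise an automorphism is the identity on $G_{r-1}$, and also on $G/G_{r-1}$ because of $\delta$. Since $\tau$ is large and $x(\alpha)\leq1$, the sheaf $G/G_{r-1}$ has greater $\beta$-degree than the other graded pieces. Hence $\Hom(G/G_{r-1},G_{r-1})=0$. Thus $Y$ is an algebraic space, of finite type because finitely many types occur.

The set of possible types does not depend on $r$. By Serre and Kodaira vanishing, we can therefore choose $r$ so that $H^{>0}(G)=0$ on $Y$. The dual obstruction space of $(G,s)$ is then $\Hom(G,G\otimes K)$. By Lemma \ref{chart}, $Y$ is the critical locus of $f$ on an open substack $\CN$ of a $\Gm$-torsor over $\CV^\vee$. We use two commuting actions on $\CN$:
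\[
\text{(A)}\quad(\theta,\delta)\mapsto(z\theta,z^{-\binom r2}\delta),\qquad\qquad\text{(B)}\quad(\theta,\delta)\mapsto(\theta,z\delta).
\]
The function $f$ has weight $1$ for (A) and weight $0$ for (B).

\begin{lem}\label{almost}
The weights of $H_c^m(Y,\phi)$ are at least $m-1$.
\end{lem}

\begin{proof}
Call a triple $(G,s,\theta)$ with $G$ torsion-free \emph{cyclic} if $s$ generically generates $G$ under $\theta$. It is the same as a pure two-dimensional sheaf on $\mathrm{Tot}(K)$ with compact support and a generically surjective section. On a projective completion of $\mathrm{Tot}(K)$, such pairs have projective moduli spaces \cite{Lin}. Every $\theta$ is nilpotent, so having support in $\mathrm{Tot}(K)$ is equivalent to having support on the zero section. This condition is thus open and closed. Hence cyclic triples with fixed Chern character form a projective scheme, and its GIT construction linearizes the scaling action.

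The open set $\{\Delta\neq0\}$ is a $\Gm$-torsor over such a scheme, and $\phi$ is pulled back from it. By Corollary \ref{pure} and the Gysin sequence, $H_c^m(\{\Delta\neq0\},\phi)$ has only the weights $m-1$ and $m$.

If $\Delta=0$, then $G_{r-1}$ is $\theta$-invariant and cyclic, and $\theta$ vanishes on the rank one quotient. Stratify $\{\Delta=0\}$ by $(\beta_1,k_1)$. The fixed points of (B) are the direct sums $G_{r-1}\oplus G/G_{r-1}$. Those with given $(\beta_1,k_1)$ form the product of $S^{[k_1]}$ with a moduli space of cyclic triples of rank $r-1$, which is projective.

By the Rees construction, the attractor of this fixed locus, for (B) or its inverse, parametrizes the extensions with subobject $G_{r-1}$. It therefore maps homeomorphically onto the stratum. Apply Lemma \ref{hyp}(ii), and then Corollary \ref{pure} to the action (A) on the fixed stack. We find that $H_c^m$ of each stratum, with coefficients in $\phi$, is pure of weight $m$. The lemma follows by excision.
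\end{proof}

\subsection{Proof of Proposition \ref{recursion}}
A fixed point of (A) carries a grading $G=\bigoplus G^j$ in which $s$ has degree $0$, $\theta$ has degree $1$, and $\det G$ has degree $\binom r2$. The sections $s,\dots,\theta^{r-2}s$ account for the degrees $0,\dots,r-2$, so the remaining degree is $r-1$. Hence $G^{r-a}=E_a\otimes K^{a-r}$.

Let $Y_\tau^0$ be the fixed locus of type $\tau$. Its attractor parametrizes quadruples with a filtration whose first step contains $s$, which $\theta$ raises by at most one step, and whose graded object lies in $Y^0_\tau$. Such a filtration must be $G_\bullet$. So the attractors are the strata of $Y$ by type, and \eqref{ss} applies.

The direction of $\delta$ has weight zero at a fixed point. By \eqref{index},
\[
d^+=\rk\CV-\sum_{1\leq a<b\leq r}\chi(E_a,E_b\otimes K^{b-a}).
\]
Riemann--Roch gives
\begin{multline*}
\chi(E_a,E_b\otimes K^{b-a})=\chi(K^{b-a})+\tfrac12(\beta_a-\beta_b)^2\\
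+(b-a-\tfrac12)\big(e(\beta_a)-e(\beta_b)\big)-k_a-k_b.
\end{multline*}
Up to terms depending only on $r$ and $\alpha$, the sum over $a<b$ equals
\[
\tfrac r2\|\tau\|-(r-1)\sum_a\big(a\,e(\beta_a)+k_a\big),
\]
and hence $\frac12\|\tau\|-(r-1)n$. Thus $2d^+=c_0-\|\tau\|$ for a constant $c_0$ independent of $\tau$.

The locus $\Delta\neq0$ in $Y_\tau^0$ is a $\Gm$-torsor over $P_\tau$. If $\tau$ is not large, this is all of $Y_\tau^0$, and $H_c^0(Y_\tau^0)=0$. If $\tau$ is large, the complement is $S^{[k_1]}\times P_{\tau'}$, where $\tau'$ is obtained by deleting the first term of $\tau$. In that case the fibers of $Y_\tau^0\to\prod_{a\geq2}|D_a|$ are the cones of Proposition \ref{vanish}, since $\delta$ rigidifies $E_1$. In both cases
\begin{equation}\label{low}
H_c^m(Y_\tau^0)=0\quad\text{for }m<v(\tau).
\end{equation}

We have $n(\tau)=1-g(\beta_1)+k_1+n(\tau')+e(|\tau'|)$. So Proposition \ref{chains}, \eqref{theta} and \eqref{ss} show that the coefficient of $w^nQ^\alpha$ in $(t^2-1)\CD_\alpha$ is
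\[
\sum_\tau(-t)^{-\|\tau\|}\pp(Y_\tau^0)=(-t)^{-c_0}\,\pp\big(H_c^*(Y,\phi)\big).
\]
By \eqref{ss} and \eqref{low}, $H_c^m(Y,\phi)$ vanishes for $m<c_0+\min_\tau(v(\tau)-\|\tau\|)$. By Lemma \ref{almost}, every weight that occurs is at least this number minus one. \qed

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main}}
Define a valuation by $\nu(w^nt^mQ^\alpha)=m+\frac12\alpha\cdot\beta$. The Hodge index theorem gives
\begin{equation}\label{hodge}
\gamma^2\leq x(\gamma)\,\gamma\cdot\beta.
\end{equation}
In particular $\gamma^2\leq\frac12\gamma\cdot\beta$ whenever $0\leq x(\gamma)\leq\frac12$. By Proposition \ref{chains}, $\nu(\CZ_\gamma)\geq0$ for such $\gamma$.

We claim that
\begin{equation}\label{error}
\nu(\CD_{\beta-\gamma})\geq-c\qquad\text{if }\gamma\geq0\text{ and }x(\gamma)<\tfrac12.
\end{equation}
By Proposition \ref{recursion}, it suffices to show that $m(\tau):=v(\tau)-\|\tau\|+\frac12|\tau|\cdot\beta$ is at least $1-c$ for admissible $\tau$ with $|\tau|=\beta-\gamma$. If $\tau$ is not large, every $x(\beta_a)$ lies in $[0,\frac12]$, and
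\begin{equation}\label{m1}
m(\tau)=1+\sum_a\big(\tfrac12\beta_a\cdot\beta-\beta_a^2\big)\geq1.
\end{equation}
If $\tau$ is large, put $\xi=\beta_1+\beta_2$. Then
\begin{equation}\label{m2}
m(\tau)=\big(v(D_1)-\tfrac12D_1^2\big)+\tfrac12(\xi\cdot\beta-\xi^2)+\sum_{a\geq3}\big(\tfrac12\beta_a\cdot\beta-\beta_a^2\big).
\end{equation}
The last two terms are nonnegative by \eqref{hodge}, since $0\leq x(\xi)\leq1$ and $0\leq x(\beta_a)<\frac12$ for $a\geq 2$. The first term is nonnegative if $D_1^2\leq0$. Otherwise it is at least $1-c$ by Lemma \ref{curve}, since $D_1\cdot\beta>0$ and $e(D_1)\leq e(\beta)$. This proves \eqref{error}.

Write the argument of $\Exp$ in \eqref{defZ} as $\CF'+\CF''$, where $\CF'$ collects the classes with $x\leq\frac12$. Put $\CE=\Exp(\CF')$. The operation $\Exp$ and its inverse preserve the condition $\nu\geq0$, so $\nu(\CE^{\pm1})\geq0$. In classes with $x\leq1$ we have $\CZ-\CE=\CF''\CE$, and this vanishes in classes with $x\leq\frac12$.

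Let $\sigma$ be the substitution $Q^\gamma\mapsto w^{e(\gamma)}Q^\gamma$, which preserves $\nu$. For any series $\CA$ supported on classes $\gamma\geq0$, the definition of $\CD$ gives
\begin{equation}\label{master}
(\CF''\CE\CA)_\beta=\sum_\gamma\Theta_{\beta-\gamma}\,(\CA\cdot\sigma\CZ)_\gamma+\sum_\gamma(\CD_{\beta-\gamma}-\CE_{\beta-\gamma})\CA_\gamma,
\end{equation}
with both sums over $\gamma\geq0$ such that $x(\gamma)<\frac12$. If $\nu(\CA)\geq0$, the second sum has $\nu\geq-c$. As a multiple of $\X^\beta$, it then has no term of degree less than $\beta^2/2-c$.

By \eqref{defZ}, we have $\CZ/\sigma\CZ=\sum W_\gamma\X^\gamma$. Multiply \eqref{master} by $(1-w)(1-qt)$ and use \eqref{theta}. The choice $\CA=\CE^{-1}$ gives \eqref{main1}, and the choice $\CA=(\sigma\CE)^{-1}$ gives \eqref{main2}. \qed

\subsection{Proof of Corollary \ref{first}}
A nonconstant term of $\sum R_\gamma\X^\gamma$ has the form $u\X^{\gamma_1}\cdots\X^{\gamma_s}$, where $\deg u\geq0$ and the $\gamma_a$ are classes of smooth connected curves. Put $\gamma=\sum\gamma_a$ and $\alpha=\beta-\gamma$, and suppose $x(\gamma)<\frac12$. This term enters \eqref{main1} in degree at least $\beta^2-\alpha^2-\sum\gamma_a^2$.

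By \eqref{hodge} we have $\alpha\cdot\gamma>0$, so $\alpha\cdot\gamma_a>0$ for some $a$. Deleting $\gamma_a$ from the list and adding it to $\alpha$ strictly lowers this bound. Hence the terms with $s\geq2$ have degree greater than $2\kappa$. The terms with $s=1$ give the formula, because $F_\gamma$ has constant term $1$. \qed

\subsection{Proof of Theorem \ref{plane}}
All degrees that occur are even, and $W_a$ has no terms of negative degree. An even integer less than $2(k+1)(d-k-1)$ is at most $d^2/2-2$, so \eqref{main2} applies in these degrees. The sums in \eqref{main2} and in (i) differ by terms with $k<a<d/2$ or $d/2\leq a\leq k$. For these, $a(d-a)\geq(k+1)(d-k-1)$. This proves (i). The first half of (ii) follows in the same way from parity.

Now let $d=2h\geq4$. We compute the part of valuation $0$ of the second sum in \eqref{master}, with $\CA=\CE^{-1}$. By \eqref{m1} and \eqref{m2}, the integer $m(\tau)$ is always positive, so $\nu(\CD_{d-a})\geq0$. For $0<a<h$ we have $\nu(\CA_a)\geq a(h-a)>0$. Hence only $\CD_d-\CE_d$ contributes.

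The same formulas give $m(\tau)\geq2$ for $|\tau|=d$, unless $(\beta_1,\beta_2)$ is $(h,h)$ or $(h+1,h-1)$. For these exceptions,
\[
n(\tau)+g(d)-1\geq\beta_1\beta_2+3\beta_2\geq h^2+2.
\]
So the part of valuation $0$ of $\CD_d$ is divisible by $w^2(qt)^{h^2}\X^d$. The part of valuation $0$ of $\CE$ is $\Exp(\X^h/(1-w))$. Its term of class $d$ is
\[
\frac{w^\epsilon(qt)^{h^2}}{(1-w)(1-w^2)}\,\X^d,
\]
where $\epsilon\in\{0,1\}$ is the parity of $h$. Therefore the coefficient of $q^{h^2+\epsilon}t^{h^2-\epsilon}$ on the right of \eqref{main1} exceeds $n_d^{h^2+\epsilon,h^2-\epsilon}$ by one. \qed

\subsection{Final remarks}

\subsubsection{The first corrections for $\BP^2$}
From $F_1=1+t^2+t^4$ we get
\[
R_1=-\frac{(1+w+w^2)(1+t^2+t^4)}{1-qt}.
\]
Using also $F_2=1+t^2+\dots+t^{10}$, and setting $q=t$ and $y=t^2$, we get
\[
R_2=\frac{3(1+y+y^2)(-2+2y+4y^2+2y^3+y^4+2y^5)}{(1-y)(1-y^2)}.
\]
At $q=t$ these are the two correction terms in \cite[Conjecture 1.9]{GW}, which was proved in \cite{WY} with the topological vertex.

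\subsubsection{Surfaces of degree one}
For $K^2=1$ our range falls short of $\beta^2/2-1$ by an amount linear in $\beta$. The loss comes only from Lemma \ref{curve}, and we do not know whether it is necessary.

\end{document}
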